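\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Liouville theorem for the least action distribution of irregular hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The method of maximum path information gives each path of a randomly perturbed hamiltonian system a probability proportional to $\exp(-\eta A)$, where $A$ is its action. Wang and Li obtained averaged equations of motion from this distribution and left the Liouville theorem open. We determine when the positions and mean momenta at the two ends of the paths are related by a closed hamiltonian evolution, which then conserves phase volume. With one degree of freedom this holds at every noise level, for a class of potentials which includes all smooth periodic ones. The effective Hamiltonian is uniformly convex in momentum, and the sum over paths is given exactly by the least action of a single path. With several degrees of freedom the evolution exists for a time independent of the noise and of the dimension. For long times there is a sharp threshold. If $\omega^2\le-\nabla^2U\le\Omega^2$ with $\Omega<2\omega$, the evolution exists forever under an explicit weak noise condition. For every $\Omega>2\omega$ there are potentials for which it ceases to exist, however weak the noise, after a time of order $\ln\eta$.
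\end{abstract}

\section{Introduction}

A hamiltonian system in regular motion carries each point of phase space to one other point, and this map conserves volume. When noise makes the motion irregular, the trajectory is replaced by an ensemble of paths. It is then natural to ask how much of the hamiltonian structure belongs to the ensemble as a whole.

The ensemble considered here was proposed by Wang \cite{Wang}. Maximizing the Shannon information of the paths between two points, at fixed average action, gives the least action distribution $\exp(-\eta A)/Z$. Numerical support for it was later reported in \cite{Lin}. Wang and Li \cite{WL} deduced from it the averaged equation of motion
\begin{equation}\label{newton}
\frac{d^2}{ds^2}\langle X_s\rangle=-\langle\nabla U(X_s)\rangle ,
\end{equation}
where $X_s$ is the position at time $s$ and $U$ is the potential. This equation is not closed, since the mean force is in general not the force at the mean position. It therefore does not by itself define a motion in phase space. At the end of their paper, Wang and Li point out that they have not recovered the Liouville theorem.

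Two different answers have been proposed since. Wang and El Kaabouchi \cite{WK} argued that the phase density changes at a rate fixed by the work of the random force. Gonz\'alez and Davis \cite{GD}, following \cite{GDG}, obtained the unmodified Liouville equation from maximum caliber. Both arguments are formal. They attach an instantaneous momentum to each path, whereas the paths of the distribution are almost surely nowhere differentiable. Rigorous stochastic forms of Newton's law are known for Bernstein processes and Schr\"odinger bridges \cite{Zambrini,Conforti}, but they describe random processes or evolving measures rather than a map of phase space. Kr\"oger and collaborators \cite{Kroger,Caron} conjectured that the same sum over paths can be expressed by one classical action with renormalized mass and potential, and argued for this in the limit of long times. In one dimension, the total positivity of the sum over paths goes back to Karlin and McGregor \cite{KM}, and its Wronskians were studied by O'Connell and Warren \cite{OW}.

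In what follows we work with the mean momenta at the two ends of the paths, which are well defined. If the initial position and mean momentum determine the final ones, conservation of volume follows from an elementary identity. The difficulty is to know whether they do. We prove that they do in one dimension, and that the motion then obeys an exact least action principle (statements A and B). In higher dimension they do for short times (statement C). For long times and concave potentials the answer changes when the ratio of the extreme curvatures crosses $1/4$ (statements D and E). To our knowledge neither side of this threshold was known.

\section{Regular dynamics and its generating function}

We use mass weighted coordinates $x\in\R^d$, so that the Hamiltonian is $H=\frac12|p|^2+U(x)$ and the action is $A=\int_0^t(\frac12|\dot x|^2-U)\,ds$. Suppose that any two points $a$ and $b$ are joined in time $t$ by a unique, nondegenerate classical path, of action $A(t,a,b)$. Its end momenta are $-\nabla_aA$ and $\nabla_bA$, and $A$ solves the Hamilton--Jacobi equation \cite{Arnold}. To pass from this description to an evolution in phase space, one solves the equation $p=-\nabla_aA$ for $b$. This requires the matrix $\nabla_a\nabla_bA$ to be invertible, which is called the twist condition.

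If $U$ is concave, the action is a strictly convex functional of the path, and the description is valid at all times in every dimension. For a pendulum it fails once conjugate points appear. We shall see that noise repairs the second case and can destroy the first.

\section{The least action distribution in continuous time}

Throughout the paper $U$ is smooth, its derivatives of each order $\ge2$ are bounded, and
\begin{equation}\label{hyp}
U=U_0+U_1,\qquad \nabla^2U_0\le\nu^2,\qquad U_1\ \mbox{bounded}.
\end{equation}
We consider times $0<t<t_\nu=\pi/\nu$, with $t_0$ understood as $\infty$ when $\nu=0$. Thus all times are allowed for periodic and for concave potentials. Some restriction is needed in general, since for $U=\frac12\nu^2x^2$ the partition function diverges at $t_\nu$.

Put $\eps=1/\eta$, which measures the strength of the noise. In the continuum limit the kinetic part of $\exp(-\eta A)$ is the law of
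\[
X_s=a+\frac st(b-a)+\sqrt\eps\,\beta_s,\qquad 0\le s\le t,
\]
where $\beta$ is a standard Brownian bridge. The least action distribution is this law weighted by $\exp(\eta\int_0^tU(X_s)ds)$ and normalized. Its averages are written $\langle\cdot\rangle$. The partition function is $Z=(2\pi\eps t)^{-d/2}e^{-\eta S}$, where
\begin{equation}\label{S}
S(t,a,b)=\frac{|b-a|^2}{2t}+\sigma(t,a,b),\qquad
\sigma=-\eps\ln\E\exp\Big(\eta\int_0^tU(X_s)\,ds\Big).
\end{equation}

We need the following regularity. {\it The function $\sigma/t$ is smooth on $[0,t_\nu)\times\R^{2d}$. For $T<t_\nu$ and $k\ge2$, its derivatives in $(a,b)$ satisfy}
\begin{equation}\label{reg}
|\nabla^k\sigma|\le C_k\,t\qquad(0<t\le T,\ a,b\in\R^d).
\end{equation}
Here and up to section 8, constants $C$ may depend on $U$, $\eta$ and $T$, but not on $a$ or $b$.

To prove this, rescale time. The integral in Eq.(\ref{S}) becomes $tG$, with
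\[
G=\int_0^1U\big((1-s)a+sb+\sqrt{\eps t}\,\hat\beta_s\big)ds
\]
and $\hat\beta$ a bridge on $[0,1]$. Choose $\theta$ with $\nu T<\theta<\pi$. By Eq.(\ref{hyp}), $e^{\eta tG}$ is dominated, locally uniformly in $(a,b)$, by a multiple of $\exp(\frac12\theta^2\int_0^1|\hat\beta|^2)$. This variable has a finite moment of some order greater than one, so we may differentiate under the expectation. Hence $\E e^{\eta tG}$ is a smooth function of $(\sqrt t,a,b)$. It is even in $\sqrt t$, because $\hat\beta$ and $-\hat\beta$ have the same law, and so it is smooth in $t\ge0$ \cite{Whitney}. It equals $1$ at $t=0$, which gives the first assertion.

A derivative of $\ln\E e^{\eta tG}$ in $(a,b)$ is a finite sum of joint cumulants of derivatives of $\eta tG$. The derivatives of $G$ of order $\ge2$ are bounded, and cumulants of order $\ge2$ are polynomials in centered moments. It is thus enough to bound the centered moments of the first derivatives of $G$. These derivatives are Lipschitz functions of $\hat\beta$ for the norm $\|\dot h\|_{L^2}$, uniformly in $(a,b)$.

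Put $U_0$ in place of $U$ in the weight, and keep finitely many sine modes of $\hat\beta$. By Wirtinger's inequality, minus the logarithm of the density has Hessian at least $\rho=1-\nu^2T^2/\pi^2$ for this norm. For such a density, a $1$-Lipschitz function deviates from its mean by more than $r$ with probability at most $2e^{-\rho r^2/2}$ \cite{BGL}. The resulting moment bounds do not depend on the number of modes, and they pass to the limit by the domination above. Restoring $U_1$ multiplies the density by a bounded factor. This proves Eq.(\ref{reg}).

By the Feynman--Kac formula, $\partial_tZ=\frac\eps2\Delta_bZ+\eta UZ$. (For unbounded $U$, cut off the potential and use the same domination.) In terms of $S$ this reads
\begin{equation}\label{HJ}
\partial_tS+\tfrac12|\nabla_bS|^2+U(b)=\tfrac\eps2\Delta_b\sigma=\tfrac\eps2\big(\Delta_bS-d/t\big).
\end{equation}

\section{Mean momenta}

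Let $\Gamma(s,s')$ be the covariance of a component of $\beta$. It is the Dirichlet Green function of $-\partial_s^2$ on $[0,t]$. Gaussian integration by parts gives
\[
\langle X_s\rangle=a+\frac st(b-a)+\int_0^t\Gamma(s,s')\langle\nabla U(X_{s'})\rangle\,ds' .
\]
So the mean path is twice differentiable and satisfies Eq.(\ref{newton}). Let $P_a$ and $P_b$ be its momenta at $s=0$ and $s=t$. From Eqs.(\ref{S}) and (\ref{newton}),
\[
\nabla_b\sigma=-\int_0^t\frac st\langle\nabla U(X_s)\rangle ds
=\int_0^t\frac st\frac{d^2}{ds^2}\langle X_s\rangle\,ds=P_b-\frac{b-a}t .
\]
With the same calculation at the other end we obtain
\begin{equation}\label{mom}
P_a=-\nabla_aS,\qquad P_b=\nabla_bS .
\end{equation}

We say that the {\it averaged evolution exists at time $t$} if the set of all $(a,P_a,b,P_b)$ is the graph of a diffeomorphism
\[
\Phi_t:(a,P_a)\mapsto(b,P_b)
\]
of $\R^{2d}$. We denote by $t_*$ the largest $T\le t_\nu$ such that it exists for all $t<T$. The question is governed by the twist matrix
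\[
M_{ij}=-\frac{\partial^2S}{\partial b_i\,\partial a_j}.
\]
Up to sign and transposition, $M$ is the Jacobian matrix of both maps $b\mapsto P_a$ and $a\mapsto P_b$. If $\Phi_t$ exists, $M$ is invertible everywhere. For the converse we use Hadamard's theorem \cite{Hadamard}: a smooth map of $\R^d$ whose Jacobian matrix has a uniformly bounded inverse is a diffeomorphism. Hence
\begin{equation}\label{crit}
\sup_{a,b}\|M^{-1}\|<\infty\quad\Longrightarrow\quad\Phi_t\ \mbox{exists}.
\end{equation}
Norms of matrices and multilinear forms are operator norms.

\section{Hamiltonian equations and Liouville theorem}

For $t<t_*$, let $a(t,x,p)$ be the solution of $\nabla_bS(t,a,x)=p$, and define
\begin{equation}\label{Heff}
\cH(t,x,p)=\tfrac12|p|^2+U(x)-\tfrac\eps2(\Delta_b\sigma)\big(t,a(t,x,p),x\big).
\end{equation}
{\it This function is smooth on $[0,t_*)\times\R^{2d}$ and equals $H$ at $t=0$. The map $\Phi_t$ is its hamiltonian flow from time $0$ to time $t$.}

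Indeed, Eq.(\ref{mom}) can be written
\[
b-a+t\nabla_b\sigma=tP_b,\qquad b-a-t\nabla_a\sigma=tP_a .
\]
By Eq.(\ref{reg}) and the implicit function theorem, these equations can be solved for $a$ and for $b$ respectively, smoothly down to $t=0$. There $a=b$, and $P_b-P_a=\nabla_a\sigma+\nabla_b\sigma$ vanishes, so $\Phi_0$ is the identity.

Eq.(\ref{HJ}) now becomes the first order equation
\begin{equation}\label{HJ1}
\partial_tS+\cH(t,b,\nabla_bS)=0 ,
\end{equation}
and Jacobi's argument applies. Differentiation in $a$ gives $\partial_t\nabla_aS=M^{\top}\nabla_p\cH$. If $b(t)$ moves so that $a$ and $P_a$ stay constant, we also have $\partial_t\nabla_aS=M^{\top}\dot b$. Since $M$ is invertible, $\dot b=\nabla_p\cH$. Differentiation of Eq.(\ref{HJ1}) in $b$ then gives $\dot P_b=-\nabla_x\cH$, which proves the claim.

Consequently any density $\rho$ of initial data $(a,P_a)$ is transported according to
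\begin{equation}\label{liou}
\frac{d\rho}{dt}=\partial_t\rho+\nabla_p\cH\cdot\nabla_x\rho-\nabla_x\cH\cdot\nabla_p\rho=0\qquad(t<t_*).
\end{equation}
This is the {\it averaged Liouville theorem}. A trajectory of $\cH$ is the locus of the final states of ensembles of increasing duration which share the same $(a,P_a)$. It should be distinguished from the mean path inside one ensemble. The rest of the paper is about the size of $t_*$.

\section{Evolution of the twist matrix}

Fix $a$ and a unit vector $e$, write $x$ for $b$, and let $\nabla$ act on $x$. Put
\[
D=\partial_t+\nabla S\cdot\nabla-\tfrac\eps2\Delta,\qquad Q=\nabla^2S,\qquad\Theta=\nabla^3S,
\]
\[
w=Me=\nabla(e\cdot P_a),\qquad B=\nabla w .
\]
The matrix $B$ is symmetric. Differentiating Eq.(\ref{HJ}) we find
\begin{align}
DP_a&=0,\qquad Dw=-Qw,\qquad DB=-QB-BQ-\Theta(w,\cdot,\cdot),\label{Dw}\\
DQ&=-Q^2-\nabla^2U,\label{DQ}\\
D\Theta(v,v,z)&=-2\Theta(Qv,v,z)-\Theta(v,v,Qz)-\nabla^3U(v,v,z),\label{DT}
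\end{align}
for constant vectors $v$ and $z$. By Eq.(\ref{reg}), the quantities $Q-I/t$, $w-e/t$, $B$ and $\Theta$ are $O(t)$, uniformly in $x$.

\subsection{A maximum principle}

{\it Let $h_v(t,x)$ be smooth in $(t,x)$, jointly continuous with a parameter $v$ in a compact set, and bounded above on $(t_1,t_2]\times\R^d$. Put $\bar h=\max_vh_v$. Suppose that $\limsup_{t\downarrow t_1}\sup_x\bar h\le0$, and that $Dh_v\le Ch_v$ wherever $h_v=\bar h>0$. Then $\bar h\le0$. The same holds if a bounded vector field is added to the drift $\nabla S$ in $D$.}

To see this, take $t'>t_1$. On $[t',t_2]$ the drift grows at most linearly, so $\chi=e^{C't}(1+|x|^2)$ satisfies $D\chi>0$ for large $C'$. For $\delta>0$, if $e^{-Ct}h_v-\delta\chi$ takes positive values, it attains its maximum in $(t,x,v)$. At a maximum with $t>t'$, $D$ applied to this function would be nonnegative, while the hypothesis makes it negative. So the maximum is at $t=t'$. Now let $\delta\to0$ and then $t'\to t_1$.

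Unless stated otherwise we use this principle with $t_1=0$, with $v$ on the unit sphere.

\subsection{Bounds on the Hessian}

The following bounds are of Brascamp--Lieb type \cite{BL}:
\begin{align}
-\nabla^2U\le\Omega^2\quad&\Longrightarrow\quad Q\le q_+=\Omega\coth\Omega t,\label{Qup}\\
-\nabla^2U\ge\omega^2\quad&\Longrightarrow\quad Q\ge q_-=\omega\coth\omega t,\label{Qlow}\\
\nabla^2U\le\Omega^2\quad&\Longrightarrow\quad Q\ge\Omega\cot\Omega t\qquad(\Omega t<\pi).\label{Qcot}
\end{align}
For the first, take $h_v=v\cdot Qv-q_+$. A maximizing $v$ is an eigenvector of $Q$, with eigenvalue $r$ say. Eq.(\ref{DQ}) and $\dot q_+=\Omega^2-q_+^2$ give $Dh_v\le q_+^2-r^2$, which is negative when $h_v>0$. For the other two, let $q$ be the proposed lower bound and take $h_v=q-v\cdot Qv$. The same calculation gives $Dh_v\le r^2-q^2=-(r+q)h_v$, and $r+q$ is bounded below. In all three cases $h_v=O(t)$, so the maximum principle applies.

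\subsection{A lower bound on the twist}

Put $g=|w|$, $f=\|B\|$ and $c=\eps(d-1)/2$, and assume $-\nabla^2U\le\Omega^2$. Where $g>0$, let $n=w/g$. Eq.(\ref{Dw}) gives
\begin{equation}\label{Dg}
Dg=-n\cdot Qw-\frac{\eps}{2g}\big\|(I-nn^{\top})B\big\|_{HS}^2\ \ge\ -q_+g-c\,\frac{f^2}g ,
\end{equation}
because the matrix in the Hilbert--Schmidt norm has rank at most $d-1$. The last term describes the cancellation of vectors $w$ which point in different directions. It is the effect by which noise can destroy the twist, and it is absent when $d=1$.

Call a strip $(0,t_2]\times\R^d$ {\it good} if $\inf g>0$ on it. Short strips are good, since $tw=e+O(t^2)$.

{\it Let $\lambda\ge0$ be continuous on $[0,T)$, with $T\le t_\nu$. If $d\ge2$, suppose that $f\le\lambda g$ on every good strip with $t_2<T$. Then for all $t<T$,}
\begin{equation}\label{mu}
g\ge\mu(t)=\frac{\Omega}{\sinh\Omega t}\exp\Big(-c\int_0^t\lambda^2ds\Big).
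\end{equation}

On a good strip, Eq.(\ref{Dg}) gives $Dg\ge-(q_++c\lambda^2)g$, while $\dot\mu=-(q_++c\lambda^2)\mu$. Thus $h=1-g/\mu$ satisfies $Dh\le0$. It tends to $0$ uniformly as $t\to0$, so Eq.(\ref{mu}) holds on the strip.

Suppose that the supremum $\bar t$ of the lengths of the good strips is less than $T$. By Eq.(\ref{reg}), near $\bar t$ we have
\[
D(g^2)=-2w\cdot Qw-\eps\|B\|_{HS}^2\ge-C .
\]
The maximum principle, started at a time $t_1$ slightly below $\bar t$, gives $g^2\ge\mu(t_1)^2-C(t-t_1)$. Letting $t_1\uparrow\bar t$ produces a good strip longer than $\bar t$. This contradiction proves Eq.(\ref{mu}).

If the same $\lambda$ serves for all $a$ and $e$, then $\|M^{-1}\|\le1/\mu$, and Eq.(\ref{crit}) gives $t_*\ge T$.

\section{One degree of freedom}

\subsection{Existence of the evolution}

When $d=1$, Eq.(\ref{mu}) needs no hypothesis on $f$, and $M$ is positive by continuity from small $t$. This proves our first result.

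\medskip\noindent
{\bf A.} {\it Let $d=1$, and choose $\Omega>0$ with $-U''\le\Omega^2$. For every $\eta>0$ we have $M\ge\Omega/\sinh\Omega t$ and $t_*=t_\nu$.}
\medskip

The bound is attained by $U=-\frac12\Omega^2x^2$. For the pendulum, Eq.(\ref{liou}) holds at all times, although the regular motion has conjugate points.

\subsection{Least action principle for a single path}

\noindent
{\bf B.} {\it Let $d=1$ and $\eta>0$. For each $T<t_\nu$, $\partial_p^2\cH$ lies between two positive constants on $[0,T]\times\R^2$. Let $\cL(t,x,v)=\max_p(pv-\cH)$. Then for all $a$, $b$ and $t<t_\nu$,}
\begin{equation}\label{least}
Z(t,a,b)=\frac1{\sqrt{2\pi\eps t}}\exp\Big(-\eta\min_\xi\int_0^t\cL(s,\xi,\dot\xi)\,ds\Big),
\end{equation}
{\it where the minimum is over $C^1$ paths from $a$ to $b$. It is attained by exactly one path, which is a trajectory of $\cH$.}
\medskip

This can be shown as follows. Put $\ell=\ln M$. At fixed $x$ we have $\partial_p=-M^{-1}\partial_a$, and also $\sigma_{xxa}=-M_x$. Eq.(\ref{Heff}) therefore gives
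\[
\partial_p\cH=p-\tfrac\eps2\ell_x,\qquad
\partial_p^2\cH=\frac N{2M},\qquad N=2M+\eps\ell_{ax}.
\]
By statement A and Eq.(\ref{reg}), the functions $\ell_x$, $\ell_{xx}$ and $\ell_{ax}$ are $O(t^2)$, and $tM$ lies between two positive constants. So $tN$ is bounded and tends uniformly to $2$ as $t\to0$. It remains to bound $tN$ from below.

From $DM=-QM$ we get $D\ell=-Q+\frac\eps2\ell_x^2$. Differentiate in $a$, using $\partial_aD=D\partial_a-M\partial_x$ and $Q_a=-M_x$. The result is
\[
D\ell_a=2M_x+\eps\ell_x\ell_{ax}=\ell_xN .
\]
The function $z=2P_a+\eps\ell_a$ has $z_x=N$, so it satisfies $(D-\eps\ell_x\partial_x)z=0$. One more derivative in $x$ gives
\[
(D-\eps\ell_x\partial_x)(tN)=-\big(Q-1/t-\eps\ell_{xx}\big)\,tN .
\]
The coefficient in parentheses is bounded in absolute value by some $C$. The maximum principle applied to $h=2e^{-Ct}-tN$ yields $tN\ge2e^{-Ct}$. This proves the convexity.

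Now let $\xi$ be a $C^1$ path from $a$ to $b$. By Eq.(\ref{HJ1}),
\[
\frac d{ds}S(s,a,\xi(s))=S_x\dot\xi-\cH(s,\xi,S_x)\le\cL(s,\xi,\dot\xi),
\]
and $S(s,a,\xi(s))\to0$ as $s\to0$. Hence $\int_0^t\cL\,ds\ge S(t,a,b)$. Equality holds exactly when $\dot\xi=\partial_p\cH(s,\xi,S_x)$ for all $s$. By section 5, this means that $P_a(s,a,\xi(s))$ is constant. There is exactly one such path ending at $b$, namely the position part of $\Phi_s(a,P_a(t,a,b))$. This proves Eq.(\ref{least}).

The signs of $M$ and $N$ express total positivity of orders two and three \cite{KM}, and the passage from $M$ to $N$ is a Darboux transformation of the kind used in \cite{OW}. For the rapidly decreasing potentials treated there, these signs follow from formulas for non-intersecting bridges. What is added here is the uniform bounds and their mechanical consequence: one Lagrangian reproduces the sum over paths for all end points and durations. This Lagrangian is in general not quadratic in the velocity, so Eq.(\ref{least}) is a different statement from the conjecture of \cite{Kroger,Caron}.

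\section{Several degrees of freedom}

\subsection{Short times}

\noindent
{\bf C.} {\it Suppose $\|\nabla^2U\|\le\Omega^2$, so that we may take $\nu\le\Omega$. Then $t_*\ge1.89/\Omega$ for every $d$ and every $\eta$.}
\medskip

By Eqs.(\ref{Qup}) and (\ref{Qcot}), and the inequality $\theta\coth\theta-1\le1-\theta\cot\theta$ for $0<\theta<\pi$, we have
\[
\|Q-I/t\|\le\zeta(t)=1/t-\Omega\cot\Omega t .
\]
The function $k=\Omega t/\sin\Omega t$ satisfies $\dot k=\zeta k$. Take $h_v=v\cdot(tw-e)-(k-1)$. Since $D(tw)=-(Q-I/t)tw$, at a maximizing $v$ we get
\[
Dh_v\le\zeta\,(k+h_v)-\dot k=\zeta h_v .
\]
The maximum principle gives $\|tM-I\|\le k-1$. This is less than $1$ for $\Omega t\le1.89$, and Eq.(\ref{crit}) applies.

\subsection{The third derivative}

From now on $d\ge2$ and the potential is concave, with
\begin{equation}\label{pinch}
0<\omega^2\le-\nabla^2U\le\Omega^2,\qquad\|\nabla^3U\|\le\kappa .
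\end{equation}
Thus $t_\nu=\infty$. We claim that for all times and all unit vectors $v$ and $z$,
\begin{equation}\label{tau}
|\Theta(v,v,z)|\le\tau=\min\Big\{\frac\kappa{3\omega},\ \pi(\Omega^2-\omega^2)\sqrt{\frac\eta{2\omega}}\Big\}.
\end{equation}

For the first bound take $h_{v,z}=\Theta(v,v,z)-\kappa/(3\omega)$. At a maximizing pair, with $\Theta(v,v,z)=\theta$, the Lagrange conditions are $\Theta(\cdot,v,z)=\theta v$ and $\Theta(v,v,\cdot)=\theta z$. When $h_{v,z}>0$, Eqs.(\ref{DT}) and (\ref{Qlow}) give $Dh_{v,z}\le-3\omega\theta+\kappa<0$, as required.

The second bound uses the smoothing effect of the noise, through the reverse Poincar\'e argument of \cite{BGL}. Let $\phi$ solve $D\phi=0$ after a time $s>0$, with initial data bounded together with its derivatives. The drift has bounded derivatives, so $\nabla\phi$ stays bounded on finite time intervals. Put $\varsigma(t)=\eps(e^{2\omega t}-1)/(2\omega)$. Since $Q\ge\omega$,
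\[
D\big(\phi^2+\varsigma(t-s)|\nabla\phi|^2\big)\le(-\eps+\dot\varsigma-2\omega\varsigma)|\nabla\phi|^2=0 .
\]
After subtracting a constant from $\phi$, the maximum principle gives
\begin{equation}\label{smooth}
|\nabla\phi(t)|\le\frac{\sup\phi(s)-\inf\phi(s)}{2\sqrt{\varsigma(t-s)}} .
\end{equation}
Now apply Duhamel's formula to $v\cdot Qv$, starting from a time which tends to $0$. The initial oscillation tends to $0$. By Eq.(\ref{DQ}), the source has oscillation at most
\[
q_+^2-q_-^2+\Omega^2-\omega^2\le2(\Omega^2-\omega^2),
\]
where we used $\Omega/\sinh\Omega t\le\omega/\sinh\omega t$. Eq.(\ref{smooth}) then gives
\[
|\nabla(v\cdot Qv)|\le(\Omega^2-\omega^2)\int_0^\infty\frac{ds}{\sqrt{\varsigma(s)}}=\pi(\Omega^2-\omega^2)\sqrt{\frac\eta{2\omega}},
\]
and Eq.(\ref{tau}) is proved.

\subsection{Long times}

\noindent
{\bf D.} {\it Assume Eq.(\ref{pinch}). If $\Omega<2\omega$, then $t_*=\infty$ provided that}
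\begin{equation}\label{weak}
\eta\ge\frac{3(d-1)\kappa^2}{8\omega^2(2\omega-\Omega)^3}.
\end{equation}
{\it The same conclusion holds for every $\eta>0$ and every $\kappa$ if}
\begin{equation}\label{tight}
27\pi^2(d-1)(\Omega^2-\omega^2)^2\le16\,\omega(2\omega-\Omega)^3 .
\end{equation}
{\it If $\Omega>2\omega$, then}
\begin{equation}\label{log}
t_*\ge\frac1{2(\Omega-2\omega)}\ln\Big(1+\frac{18\,\eta\,\omega^2(\Omega-2\omega)^3}{(d-1)\kappa^2}\Big).
\end{equation}
\medskip

For example, Eq.(\ref{tight}) holds in the plane when $\Omega\le1.09\,\omega$.

The proof compares $f$ with $g$. Put $\gamma=2\omega-\Omega$, and let $\lambda\ge0$ be the solution of
\begin{equation}\label{ode}
\dot\lambda=\tau-\gamma\lambda+c\lambda^3,\qquad\lambda(0)=0,
\end{equation}
on its maximal interval $[0,T)$. The function $y\mapsto y\coth yt-y$ is decreasing, so $q_+-\Omega\le q_--\omega$. Together with $q_-\ge\omega$ this gives
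\begin{equation}\label{bunch}
2q_--q_+\ge\gamma .
\end{equation}

On a good strip of length less than $T$, consider $h=\pm v\cdot Bv-\lambda g$, where the sign is part of the parameter. It is bounded above by $f=O(t)$. At a maximizing parameter we have $\pm Bv=fv$ and $h=f-\lambda g$. Eqs.(\ref{Dw}), (\ref{Qlow}), (\ref{Dg}) and (\ref{tau}) give
\[
Dh\le-2q_-f+\tau g+\lambda q_+g+c\lambda\frac{f^2}g-\dot\lambda g .
\]
Substituting $f=\lambda g+h$, we obtain
\[
Dh\le\big[\tau-(2q_--q_+)\lambda+c\lambda^3-\dot\lambda\big]g+\big[c\lambda(f/g+\lambda)-2q_-\big]h .
\]
The first bracket is nonpositive by Eqs.(\ref{ode}) and (\ref{bunch}). The second is bounded above because the strip is good. The maximum principle yields $f\le\lambda g$. By section 6.3, Eq.(\ref{mu}) holds up to time $T$, and $t_*\ge T$.

It remains to estimate $T$. If $\gamma>0$ and $\tau^2\le4\gamma^3/(27c)$, the right side of Eq.(\ref{ode}) is nonpositive at $\lambda=3\tau/(2\gamma)$. Therefore $T=\infty$ and
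\begin{equation}\label{lam}
\lambda\le\frac{3\tau}{2\gamma}.
\end{equation}
The two values in Eq.(\ref{tau}) turn this condition on $\tau$ into Eqs.(\ref{weak}) and (\ref{tight}).

If $\gamma<0$, put $y=\lambda+\tau/|\gamma|$. Then $\dot y\le|\gamma|y+cy^3$, so
\[
T\ge\int_{\tau/|\gamma|}^\infty\frac{dy}{|\gamma|y+cy^3}=\frac1{2|\gamma|}\ln\Big(1+\frac{|\gamma|^3}{c\tau^2}\Big).
\]
This gives Eq.(\ref{log}) and completes the proof of D. In the borderline case $\gamma=0$, Eq.(\ref{ode}) gives $t_*\ge\int_0^\infty d\lambda/(\tau+c\lambda^3)$, which is at least of order $\eta^{1/3}$.

The condition $\Omega<2\omega$ says that the slowest decay of $B$ is faster than the fastest decay of $w$. A comparison of rates of the same kind underlies the theorem of Hirsch and Pugh \cite{HP} that horocycle foliations are $C^1$ in quarter-pinched negative curvature. Here it controls the noise term in Eq.(\ref{Dg}).

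\section{Breakdown of the averaged evolution}

We now show that the factor $2$ cannot be increased. Let $\Omega>2\omega$ and $\kappa>0$. Choose $\omega_1>\omega$ and $\omega_2$ with $2\omega_1<\omega_2<\min(\Omega,3\omega_1)$, and put
\begin{equation}\label{ex}
U=-\tfrac12\omega_2^2x_2^2-\tfrac12\omega_1^2\sum_{i\ne2}x_i^2-\alpha\sin^2x_1\sin^2x_2 .
\end{equation}
For small $\alpha>0$ this potential satisfies Eq.(\ref{pinch}). It does not depend on $\eta$.

\medskip\noindent
{\bf E.} {\it Let $d\ge2$, let $U$ be given by Eq.(\ref{ex}), and let $K>2$. For all sufficiently large $\eta$ and all}
\begin{equation}\label{late}
t\ge\frac{K\ln\eta}{\omega_2-2\omega_1},
\end{equation}
{\it there are two ensembles with the same $(a,P_a)$ and different final points. In particular $\Phi_t$ does not exist.}
\medskip

The coordinates beyond the second decouple and contribute a constant positive factor to $\det M$, so we take $d=2$. It is enough to show that, for some $a$, $\det M$ takes both signs as a function of $b$. Indeed, an injective continuous map of $\R^d$ has the same local degree at every point, so $b\mapsto P_a$ cannot then be injective. In this section constants are independent of $\eps\le1$.

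\subsection{Spectral expansion}

Put $a=\sqrt\eps\,y$ and $b=\sqrt\eps\,y'$. Then $M=\nabla_{y'}\nabla_y\ln k_t(y,y')$, where $k_t$ is the kernel of $e^{-t\hat H}$ and
\[
\hat H=-\tfrac12\Delta+\tfrac12\omega_1^2y_1^2+\tfrac12\omega_2^2y_2^2+W,\qquad
W=\frac\alpha\eps\sin^2(\sqrt\eps y_1)\sin^2(\sqrt\eps y_2).
\]
The perturbation satisfies
\begin{equation}\label{W}
0\le W\le\eps\alpha y_1^2y_2^2,\qquad|W-\eps\alpha y_1^2y_2^2|\le C\eps^2|y|^6 .
\end{equation}
Let $E_0\le E_1\le\dots$ be the eigenvalues of $\hat H$, and $\psi_n$ its real normalized eigenfunctions. A superscript $0$ refers to the harmonic oscillator $W=0$. By the min-max principle, $E_n^0\le E_n\le E_n^0+C_n\eps$. The lowest four levels of the oscillator are simple, and lie at $0$, $\omega_1$, $2\omega_1$ and $\omega_2$ above its ground state. Hence
\begin{equation}\label{gap}
E_3-E_2=\omega_2-2\omega_1+O(\eps).
\end{equation}

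Write $j\psi=(\psi,\partial_1\psi,\partial_2\psi)^{\top}$ and $J_{lmn}=\det(j\psi_l,j\psi_m,j\psi_n)$. The quantity $k_t^3\det M$ is the determinant of the $3\times3$ matrix $\sum_ne^{-E_nt}j\psi_n(y)\,j\psi_n(y')^{\top}$. The Cauchy--Binet formula gives
\[
k_t^3\det M=\sum_{l<m<n}e^{-(E_l+E_m+E_n)t}J_{lmn}(y)J_{lmn}(y').
\]
On bounded sets, interior elliptic estimates give $|j\psi_n|\le C(1+E_n)^2$. Since $E_n\ge E_n^0$, the series converges absolutely at $t=1$, with a bound independent of $\eps$. Every triple other than $(0,1,2)$ has total energy at least $E_0+E_1+E_3$. So for $t\ge1$ and bounded $y$, $y'$,
\begin{equation}\label{lead}
e^{(E_0+E_1+E_2)t}\,k_t^3\det M=J_{012}(y)J_{012}(y')+O\big(e^{-(E_3-E_2)t}\big).
\end{equation}

\subsection{The leading determinant}

For the oscillator, $J_{012}$ vanishes identically, because $\psi_1/\psi_0$ and $\psi_2/\psi_0$ depend only on $y_1$. We need its term of first order in $\eps$.

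We use the standard quasimode argument \cite{Simon}. For $n\le2$, let $E_n^1$ and $\psi_n^1$ be the first order Rayleigh--Schr\"odinger corrections for the perturbation $\alpha y_1^2y_2^2$. The function $\psi_n^1$ is a polynomial times $\psi_0^0$. By Eq.(\ref{W}),
\[
(\hat H-E_n^0-\eps E_n^1)(\psi_n^0+\eps\psi_n^1)=O(\eps^2)
\]
in $L^2$, and by Taylor's formula the same holds locally with all derivatives. These levels are separated from the others uniformly for small $\eps$. The spectral theorem therefore gives $E_n=E_n^0+\eps E_n^1+O(\eps^2)$ and, with a suitable sign,
\[
\psi_n=\psi_n^0+\eps\psi_n^1+O(\eps^2)
\]
in $L^2$. Interior elliptic estimates give the same expansion in $C^1$ on bounded sets.

Write $\psi_0=e^{-\varphi}$ and $u_n=\psi_n/\psi_0$. Then
\[
\tfrac12|\nabla\varphi|^2-\tfrac12\Delta\varphi=\tfrac12\omega_1^2y_1^2+\tfrac12\omega_2^2y_2^2+W-E_0,
\]
\[
(\nabla\varphi\cdot\nabla-\tfrac12\Delta)u_n=(E_n-E_0)u_n,
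\]
and $J_{012}=\psi_0^3(\partial_1u_1\partial_2u_2-\partial_2u_1\partial_1u_2)$. Put
\[
\Lambda=\omega_1y_1\partial_1+\omega_2y_2\partial_2-\tfrac12\Delta .
\]
The first order term of $\varphi$ is a polynomial $\varphi^1$ with $\Lambda\varphi^1=\alpha y_1^2y_2^2-E_0^1$. Up to a constant it is
\[
\varphi^1=\alpha'\Big(y_1^2y_2^2+\frac{y_1^2}{2\omega_1}+\frac{y_2^2}{2\omega_2}\Big),\qquad\alpha'=\frac\alpha{2(\omega_1+\omega_2)} .
\]
Up to nonzero constant factors,
\[
u_1=y_1+O(\eps),\qquad u_2=y_1^2-\frac1{2\omega_1}+\eps u_2^1+O(\eps^2),
\]
where the polynomial $u_2^1$ satisfies
\[
(\Lambda-2\omega_1)u_2^1=(E_2^1-E_0^1)\Big(y_1^2-\frac1{2\omega_1}\Big)-2y_1\partial_1\varphi^1 .
\]
Differentiating in $y_2$ we get
\[
(\Lambda+\omega_2-2\omega_1)\,\partial_2u_2^1=-8\alpha'y_1^2y_2 .
\]
The operator on the left is invertible on polynomials, since $\omega_2>2\omega_1$. The solution is
\[
\partial_2u_2^1=-\frac{4\alpha'}{\omega_2}\,y_1^2y_2-\frac{\alpha}{\omega_2(\omega_2^2-\omega_1^2)}\,y_2 .
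\]
On the line $y_1=0$, both $\partial_2u_1$ and $\partial_1u_2$ are $O(\eps)$. It follows that
\[
J_{012}(0,\pm1)=\pm c_0\,\eps+O(\eps^2),\qquad c_0\ne0 .
\]

Now take $y=(0,1)$ and $y'=(0,\pm1)$ in Eq.(\ref{lead}). By Eqs.(\ref{gap}) and (\ref{late}), the remainder is $o(\eps^2)$. The right side is therefore $\pm c_0^2\eps^2+o(\eps^2)$. So $\det M$ takes both signs, and E is proved.

\section{Passage to regular mechanics}

Under Eq.(\ref{weak}), the effective Hamiltonian approaches the unperturbed one uniformly in time and in phase space:
\begin{equation}\label{limit}
|\cH-H|\le\frac{d\,\Omega}{2\eta},\qquad
|\nabla_p\cH-p|\le\frac{d\,\kappa}{4\eta\,\omega(2\omega-\Omega)} .
\end{equation}
The first bound follows from $0\le\Delta_b\sigma\le d\Omega$, a consequence of Eqs.(\ref{Qup}) and (\ref{Qlow}). For the second, note that $e\cdot P_a$ is constant along the trajectories of $\cH$ and is annihilated by $D$. Subtracting these two equations gives
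\[
w\cdot(\nabla_p\cH-p)=-\tfrac\eps2\,{\rm tr}\,B .
\]
Since $M$ is invertible, we can choose $e$ so that $w$ is parallel to $\nabla_p\cH-p$. Then $|\nabla_p\cH-p|\le\eps d\lambda/2$, and Eqs.(\ref{tau}) and (\ref{lam}) finish the estimate.

For $\Omega>2\omega$ the passage is not uniform in time. The regular motion in the potential of Eq.(\ref{ex}) satisfies the twist condition forever, while the averaged evolution has a finite lifetime for every large $\eta$. Let $t_{\min}(\eta)$ be the infimum of $t_*$ over all potentials satisfying Eq.(\ref{pinch}), with $\kappa>0$ fixed. Statements D and E show that $t_{\min}$ is infinite for large $\eta$ when $\Omega<2\omega$, and of order $\ln\eta$ when $\Omega>2\omega$. If $2\omega<\Omega\le3\omega$, we can let $\omega_1\downarrow\omega$, $\omega_2\uparrow\Omega$ and $K\downarrow2$, which gives
\[
\frac{1}{2(\Omega-2\omega)}\le\liminf_{\eta\to\infty}\frac{t_{\min}}{\ln\eta}\le\limsup_{\eta\to\infty}\frac{t_{\min}}{\ln\eta}\le\frac{2}{\Omega-2\omega}.
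\]

\section{Concluding remarks}

The averaged mechanics of Wang and Li can be closed. In terms of the end positions and mean momenta, the least action distribution defines an exact hamiltonian evolution up to the time $t_*$, and this evolution obeys the Liouville theorem. With one degree of freedom it lasts through the whole interval $t<t_\nu$ at every noise level, and the least action principle for a single path is recovered with the Lagrangian $\cL$.

With several degrees of freedom, the long time behavior depends on the anisotropy of the potential. For concave potentials and weak noise, the evolution lasts forever if the curvatures are pinched within a factor less than four. Any larger factor allows a breakdown after a logarithmic time. No Liouville theorem for these variables can then be formulated as a property of a map, since the same initial data lead to different final states.

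Some questions are not settled here. We have not decided whether the evolution lasts forever at $\Omega=2\omega$, or whether the noise condition of Eq.(\ref{weak}) can be dropped for all $\Omega<2\omega$. The two constants in the logarithmic law differ by a factor four. Finally, $\cH$ depends on the time elapsed since the preparation of the ensemble, so conservation of volume does not by itself give Poincar\'e recurrence.

\end{document}
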